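\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\w}{\mathbf w}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Remark}[Definition]{Remark}

\begin{document}

\title[Functions operating on modulation spaces]{Functions operating on modulation spaces:\\ the full range of the analyticity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhimani and Ratnakumar proved that a function operating on $M^{p,1}(\R^n)$ is real analytic. We find all exponents $1\le p_1,q_1,p_2,q_2\le\infty$ for which a function mapping $M^{p_1,q_1}$ into $M^{p_2,q_2}$ by composition must be real analytic, and in each such case we identify these functions. For all other exponents, every bounded Borel function vanishing near the origin has the mapping property. We also show that only affine functions operate on $M^{p,q}_s$ when $q>1$ and $0\le s\le n/q'$, provided the space is neither $H^s$ nor $M^{\infty,\infty}$. As an application we find all pairs of unweighted modulation spaces between which $u\mapsto|u|^\alpha u$ acts.
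\end{abstract}
\maketitle

\section{Introduction}

By the Wiener--L\'evy theorem, the algebra $A(\T)$ of absolutely convergent Fourier series is stable under composition with analytic functions. Helson, Kahane, Katznelson and Rudin \cite{HKKR} proved that no other functions have this property. Rudin \cite{Ru} showed that analyticity is already forced if the compositions have Fourier coefficients in $\ell^q$ with $q<2$.

Bhimani and Ratnakumar \cite{BR} carried this subject over to the modulation spaces $M^{p,q}_s=M^{p,q}_s(\R^n)$, which are defined in Section 2. They proved that a function $F:\Cx\to\Cx$ operating on $M^{p,1}$ is real analytic on $\R^2$, and that every real analytic $F$ with $F(0)=0$ operates on $M^{1,1}$. The converse was extended to $p<\infty$ by Kobayashi and Sato \cite{KS} for $n=1$ and by Bhimani \cite{B} for all $n$; see also \cite{FKS}. Using Rudin's theorem, Bhimani also proved that $F$ is real analytic as soon as it maps $M^{p,1}$ into $M^{p,q}$ with $q<2$. In the opposite direction, when $s>n/q'$, smooth non-analytic functions operate on $M^{p,q}_s$ for wide ranges of $p$ and $q$. This is due to Sugimoto, Tomita and Wang \cite{STW}, Reich and Sickel \cite{RS}, and Kato, Sugimoto and Tomita \cite{KST}; see also \cite{KS2}.

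These questions come from equations such as $i\partial_tu+\Delta u=F(u)$. The linear flow is bounded on every modulation space, so the simplest fixed point argument needs only an estimate for $F(u)$; see \cite{BO,RSW}. The theorem of \cite{BR} excludes such an estimate in $M^{p,1}$ for $F(u)=|u|^\alpha u$, $\alpha\notin2\mathbb N$. One may hope to escape this by changing the space, or by estimating $F(u)$ in a second modulation space. We determine when this is possible.

\begin{Definition}
A Borel function $F:\Cx\to\Cx$ maps $X$ into $Y$ if, for every locally integrable $f\in X$, the function $F(f)=F\circ f$ is locally integrable and belongs to $Y$. If $X=Y$, we say that $F$ operates on $X$.
\end{Definition}

Our proofs of necessity use only continuous $f$, and do not use the measurability of $F$. Throughout, $1/q+1/q'=1$, and polynomials are polynomials in $\operatorname{Re}z$ and $\operatorname{Im}z$.

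\begin{Theorem}\label{one}
Let $1\le p,q\le\infty$, $s\ge0$ and $X=M^{p,q}_s(\R^n)$.
\begin{enumerate}
\item If $q=1$ and $s=0$, then $F$ operates on $X$ if and only if it is real analytic on $\R^2$, with $F(0)=0$ when $p<\infty$.
\item Suppose that $q>1$, $s\le n/q'$, $(p,q)\ne(2,2)$ and $X\ne M^{\infty,\infty}_0$. Then $F$ operates on $X$ if and only if $F(z)=az+b\bar z+c$, with $c=0$ when $p<\infty$.
\item $F$ operates on $M^{\infty,\infty}_0$ if and only if $F(z)-az-b\bar z$ is bounded for some $a,b\in\Cx$.
\item If $s>n/q'$, then some function which is not real analytic operates on $X$.
\end{enumerate}
\end{Theorem}

The new statements are (2) and (3). Part (2) is an analogue of Dahlberg's theorem \cite{D}, but it needs no lower bound on the smoothness and it includes the critical value $s=n/q'$. For the omitted spaces $M^{2,2}_s=H^s$ we refer to \cite{RuS}. We include short proofs of (1) and (4) for all exponents. (The preprint \cite{BS} states that analyticity is necessary for $q<2$ and a class of weights containing the polynomial ones. For $s>n/q'$ this is incompatible with \cite{RS,KST} and with (4), and we do not use it.)

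Now consider two unweighted spaces
\[
X=M^{p_1,q_1}(\R^n),\qquad Y=M^{p_2,q_2}(\R^n),\qquad 1\le p_1,q_1,p_2,q_2\le\infty .
\]
Put
\[
\mu=\max(p_1,q_1),\qquad \nu=\min(p_2,q_2),\qquad \gamma=\frac\mu\nu,\qquad \delta=\frac{q_1'}{q_2'},
\]
with $\gamma=0$ if $\nu=\infty$, and $\delta=\infty$ if $q_1=1$. We call the pair $(X,Y)$ \emph{flexible} if
\begin{equation}\label{flex}
Y=M^{\infty,\infty}\qquad\text{or}\qquad\big(\,q_1\le2\le q_2,\quad p_1<\infty,\quad\gamma\le\delta\,\big),
\end{equation}
and \emph{rigid} otherwise. An integer $d\ge0$ is an \emph{admissible degree} if
\begin{equation}\label{adm}
\frac d{p_1}\ge\frac1{p_2}\qquad\text{and}\qquad\frac d{q_1'}\le\frac1{q_2'} .
\end{equation}

\begin{Theorem}\label{two}
If $(X,Y)$ is rigid, then $F$ maps $X$ into $Y$ if and only if $F$ is real analytic on $\R^2$ and its Taylor series at $0$ contains only terms of admissible degree. In particular, if $q_1>1$, then $F$ must be a polynomial of degree at most $\delta$.

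If $(X,Y)$ is flexible, then every bounded Borel function vanishing near $0$ maps $X$ into $Y$.
\end{Theorem}

So the conclusion of \cite{BR} holds exactly when \eqref{flex} fails. The results of \cite{BR,KS,B} concern the case $p_1=p_2$, $q_1=1$, $q_2<2$. The threshold $q_2=2$, which is sharp on the torus, is not sharp on $\R^n$. For example, a function that maps $M^{\infty,1}$ into $M^{\infty,q}$ for some finite $q$ is real analytic.

For flexible pairs, Theorem \ref{three} gives the exact growth condition at infinity and the sharp order of pointwise smoothness at the origin. This is a complete characterization in several cases. In the others it leaves an arbitrarily small gap in the exponent at the origin, and Remark \ref{log} shows that the sufficient condition is not always necessary. Results of the same shape for functions operating on sequences of Fourier coefficients were proved by Rider \cite{Ri1,Ri2}.

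The proofs in \cite{BR,B} localize to one cube and pass to the torus, which loses the exponent $p$. We use many cubes at once, and reduce the problem to an inequality for finite families of functions on cyclic groups. Tensor products of suitable families then isolate the iterated differences of $F$. The uniform boundedness argument and the use of sums of independent functions go back to \cite{HKKR,Ru}. The idea of perturbing a function on its plateaus, used in Section 4, comes from the work of Igari \cite{I} and Bourdaud \cite{Bou} on Sobolev and Besov spaces.

\section{Modulation spaces}

We write $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Fix a real $\varphi\in C_c^\infty(\R^n)$ equal to $1$ on $[-2,2]^n$, and let $V_\varphi f(x,\cdot)$ be the Fourier transform of $f\varphi(\cdot-x)$. For $s\in\R$, Feichtinger's modulation space $M^{p,q}_s$ consists of the tempered distributions with
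\[
\|f\|_{M^{p,q}_s}=\big\|\langle\xi\rangle^s\|V_\varphi f(\cdot,\xi)\|_{L^p}\big\|_{L^q_\xi}<\infty .
\]
We omit $s$ when it is $0$.

We recall some standard facts; see \cite{F,G}. These are Banach spaces, independent of the window and increasing in $p$ and $q$. They are invariant under conjugation and dilations, and translations are isometries. They contain the nonzero constants exactly when $p=\infty$. The elements of $M^{\infty,1}$ are bounded and continuous, and the smooth functions with bounded derivatives of all orders are dense in it. Also $L^\infty\subset M^{\infty,\infty}$, and
\begin{equation}\label{dual}
\Big|\int fu\Big|\lesssim\|f\|_{M^{p,q}_s}\|u\|_{M^{p',q'}_{-s}}\qquad(u\in C_c^\infty).
\end{equation}
The identity $V_{\varphi^2}(fg)(x,\cdot)=V_\varphi f(x,\cdot)*V_\varphi g(x,\cdot)$ and the inequalities of H\"older and Young give the usual product estimates. For $s\ge0$, an integer $K>n+s$, and $d\ge1$ satisfying \eqref{adm}, they are
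\begin{align}
\|\zeta f\|_{M^{p,q}_s}&\lesssim\|\zeta\|_{C^K}\|f\|_{M^{p,q}_s},\label{mult}\\
\|fg\|_{M^{p,q}_s}&\lesssim\|f\|_{M^{p,q}_s}\|g\|_{M^{\infty,1}}+\|f\|_{M^{p,1}}\|g\|_{M^{\infty,q}_s},\label{tame}\\
\|f_1\cdots f_d\|_{M^{p_2,q_2}}&\lesssim\|f_1\|_{M^{p_1,q_1}}\cdots\|f_d\|_{M^{p_1,q_1}}.\label{prod}
\end{align}

For $j\in\Z^n$ let $Q_j=j+[-1,1]^n$, and let $\chi_j=\chi(\cdot-j)$ be a smooth partition of unity with $\operatorname{supp}\chi_j\subset Q_j$. If $\operatorname{supp}f_j\subset Q_j$, then
\begin{equation}\label{semi}
\Big\|\sum_jf_j\Big\|_{M^{p,q}_s}\lesssim\big\|\langle\xi\rangle^s\|\widehat f_j\|_{\ell^p_j}\big\|_{L^q},\qquad
\big\|\langle\xi\rangle^s\|\widehat{\chi_jf}\|_{\ell^p_j}\big\|_{L^q}\lesssim\|f\|_{M^{p,q}_s}.
\end{equation}
Indeed, $|V_\varphi(\sum f_j)(x,\cdot)|\le\sum_{|j-x|\le C}|\widehat f_j|*|\widehat\varphi|$, and $|\widehat{\chi_jf}|\le|V_\varphi f(x,\cdot)|*|\widehat\chi|$ for $x\in Q_j$. It remains to apply the inequalities of Minkowski and Young.

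\subsection*{A finite model}
An \emph{array} with $J$ rows and modulus $N$ is a function $g=(g_j(a))$ on $I\times\Z_N$, where $I$ has $J$ elements and $\Z_N=\Z/N\Z$. Put
\[
\widehat g_j(k)=\frac1N\sum_{a\in\Z_N}g_j(a)e^{-2\pi iak/N},\qquad
[g]_{p,q}=J^{-1/p}\big\|\,\|\widehat g_j(k)\|_{\ell^p(I)}\big\|_{\ell^q(\Z_N)} .
\]
Let $\langle g,\psi\rangle$ be the mean of $g\psi$ over $I\times\Z_N$. Then $[1]_{p,q}=1$, and the norm dual to $[\,\cdot\,]_{p,q}$ is $[\,\cdot\,]_{p',q'}$.

We use two constructions. First, if two arrays have coprime moduli, their tensor product is an array by the Chinese remainder theorem, and its norm is the product of their norms. Second, let $h_1,\dots,h_J$ be functions of mean zero on $\Z_{m_1},\dots,\Z_{m_J}$, where the $m_j$ are distinct primes. Their \emph{spread} is the array $g_j(a)=h_j(a\bmod m_j)$ of modulus $m_1\cdots m_J$. Its rows have disjoint spectra, so
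\begin{equation}\label{spread}
[g]_{p,q}=J^{-1/p}\big\|(\|\widehat h_j\|_{\ell^q})_j\big\|_{\ell^q}.
\end{equation}

Next we realize arrays as functions on $\R^n$. Choose $\theta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and $\theta_0\in C_c^\infty(-1,1)$ with $\sum_{k\in\Z}\theta_0(\cdot+k)=1$. Put $\Theta(x)=\theta(x_1)\cdots\theta(x_n)$, and identify $I$ with a subset of $\Z^n$. For $\lambda\ge16$ set $\Lambda=\lambda\operatorname{diag}(N,1,\dots,1)$ and
\[
E_\lambda g(x)=\sum_{j\in I}\ \sum_{a\in\Z,\,|a|<2N}\theta(a/N)\,g_j(a)\,\Theta\big(\Lambda(x-x_{j,a})\big),\qquad x_{j,a}=j+\frac a{4N}e_1 .
\]
The terms have disjoint supports, and those with index $j$ are supported in $Q_j$. Define $E^0_\lambda$ in the same way, with $\theta_0$ in place of $\theta$ throughout. On the support of the $(j,a)$ term of $E_\lambda^0\psi$, the function $E_\lambda g$ equals $g_j(a)$. Hence, for every function $F$,
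\begin{equation}\label{pair}
F(E_\lambda g)\,E^0_\lambda\psi=E^0_\lambda\big(F(g)\psi\big),\qquad\int E^0_\lambda\psi=\lambda^{-n}J\langle\psi,1\rangle .
\end{equation}

\begin{Lemma}\label{transfer}
Uniformly in $J$, $N$ and $\lambda\ge16$,
\[
\|E_\lambda g\|_{M^{p,q}}+\|E^0_\lambda g\|_{M^{p,q}}\lesssim\lambda^{-n/q'}J^{1/p}[g]_{p,q}.
\]
\end{Lemma}

\begin{proof}
By Poisson summation, the Fourier transform of the part of $E_\lambda g$ with index $j$ has absolute value
\[
\lambda^{-n}|\widehat\Theta(\Lambda^{-1}\xi)|\,\Big|\sum_{k\in\Z}\widehat g_j(k)\,\widehat\theta(\xi_1/4-k)\Big| .
\]
The $\ell^p_j$ norm of the last factor is at most $W(\xi_1)=\sum_k\|\widehat g_j(k)\|_{\ell^p_j}|\widehat\theta(\xi_1/4-k)|$. The function $W$ has period $4N$. By Schur's test its $L^q$ norm over a period is $\lesssim J^{1/p}[g]_{p,q}$. So its $L^q$ norm over each box $\Lambda(l+[0,1]^n)$, $l\in\Z^n$, is $\lesssim\lambda^{n/q}J^{1/p}[g]_{p,q}$. Sum over $l$ using the decay of $\widehat\Theta$, and apply \eqref{semi}. The proof for $E^0_\lambda$ is the same.
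\end{proof}

\section{Functions mapping $M^{p_1,q_1}$ into $M^{p_2,q_2}$}

In this section we prove Theorem \ref{two}, together with the following more precise form of its second half.

\begin{Theorem}\label{three}
Let $(X,Y)$ be flexible.
\begin{enumerate}
\item Suppose that $q_1\le2$, and consider the conditions
\begin{itemize}
\item[$(G)$] $F$ is locally bounded and, if $q_1>1$, $F(z)=O(|z|^\delta)$ as $z\to\infty$;
\item[$(O_\beta)$] $F(z)=P(z)+O(|z|^\beta)$ as $z\to0$, for a polynomial $P$ all of whose terms have admissible degree.
\end{itemize}
If $(G)$ and $(O_\gamma)$ hold, then $F$ maps $X$ into $Y$. Conversely, if $F$ maps $X$ into $Y$, then $(G)$ holds and $(O_\beta)$ holds for all $\beta<\gamma$. Condition $(O_\gamma)$ itself is necessary if $\gamma=p_1/p_2$, if $\gamma=q_1/q_2$, or if $\gamma=q_1/p_2\ne1$.
\item Suppose that $q_1>2$, so that $Y=M^{\infty,\infty}$. Then $F$ maps $X$ into $Y$ if and only if $F(z)-az-b\bar z$ is bounded for some $a,b\in\Cx$.
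\end{enumerate}
\end{Theorem}

\subsection{Necessary conditions}
If $F$ maps $X$ into $Y$, the constant $F(0)$ belongs to $Y$. So either $F(0)=0$, or $p_2=\infty$ and the degree $0$ is admissible. We may therefore subtract $F(0)$, and we assume $F(0)=0$ in all proofs of necessity. The first lemma allows a weight, for use in Section 4.

\begin{Lemma}\label{ub}
Let $s\ge0$, and let $F$ map $X=M^{p_1,q_1}_s$ into $Y=M^{p_2,q_2}_s$.
\begin{enumerate}
\item There are $\varepsilon,C>0$ such that $\|F(f)\|_Y\le C$ for all $f\in C_c^\infty$ with $\|f\|_X\le\varepsilon$.
\item Let $q_1=1$ and $z_0\in\Cx$. Then (1) also holds for $F_0=F(z_0+\cdot)-F(z_0)$, provided that $p_1=\infty$ or that $f$ is required to be supported in $Q_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Otherwise there are $f_k\in C_c^\infty$ with $\|f_k\|_X\le2^{-k}$ and $\|F(f_k)\|_Y\ge k$. Translate them into balls at mutual distance at least $2$. Then $f=\sum f_k$ is smooth and belongs to $X$. There are cutoff functions $\zeta_k$, bounded in $C^K$, with $\zeta_kF(f)=F(f_k)$. This contradicts \eqref{mult}.

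(2) If $p_1=\infty$, then $F_0$ maps $X$ into $Y$ and (1) applies. In general, by translation and dilation, it suffices to prove the bound for functions supported in some cube. Take cubes $U_k\subset Q_0$ with disjoint doubles, and cutoff functions $\zeta_k$ equal to $1$ on $U_k$ and to $0$ on the other cubes. If the bound fails in every $U_k$, choose $f_k\in C_c^\infty(U_k)$ with $\|f_k\|_X\le2^{-k}$ and $\|F_0(f_k)\|_Y\ge k\|\zeta_k\|_{C^K}$. Let $\zeta\in C_c^\infty$ equal $1$ on $Q_0$. Then
\[
u=F\Big(z_0\zeta+\sum f_k\Big)-F(z_0\zeta)\in Y,\qquad\zeta_ku=F_0(f_k),
\]
which again contradicts \eqref{mult}.
\end{proof}

We return to $s=0$. For an array $g$ with $J$ rows put
\[
A(g)=J^{1/p_1}[g]_{p_1,q_1},\qquad B(g)=J^{1/p_2}[F(g)]_{p_2,q_2}.
\]

\begin{Proposition}\label{key}
Let $F$ map $X$ into $Y$. There are $c,C>0$ such that, for all arrays $g$,
\begin{align}
B(g)&\le C&&\text{if }A(g)\le c,\label{K1}\\
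B(g)&\le C(1+A(g))^\delta&&\text{if }q_1>1.\label{K2}
\end{align}
If $q_1=1$, then \eqref{K1} also holds for $F_0=F(z_0+\cdot)-F(z_0)$, with constants depending on $z_0$, provided that $p_1=\infty$ or $J=1$.
\end{Proposition}

\begin{proof}
If $A(g)\le c\lambda^{n/q_1'}$ with $c$ small, then $\|E_\lambda g\|_X\le\varepsilon$. By \eqref{pair}, \eqref{dual} and Lemmas \ref{transfer} and \ref{ub},
\[
\lambda^{-n}J|\langle F(g),\psi\rangle|\lesssim\|E^0_\lambda\psi\|_{M^{p_2',q_2'}}\lesssim\lambda^{-n/q_2}J^{1/p_2'}[\psi]_{p_2',q_2'}.
\]
Thus $B(g)\lesssim\lambda^{n/q_2'}$. Take $\lambda=16$ for \eqref{K1}, and $\lambda=\max\big(16,(A(g)/c)^{q_1'/n}\big)$ for \eqref{K2}. For the last assertion use Lemma \ref{ub}(2), with $I=\{0\}$ when $J=1$.
\end{proof}

We now construct the arrays to which this will be applied. Write $\Delta_wF(z)=F(z+w)-F(z)$. For $\w=(w_1,\dots,w_L)\in\Cx^L$ put $\Delta_\w=\Delta_{w_1}\cdots\Delta_{w_L}$ and $|\w|=\sum|w_l|$. A \emph{probe} is a pair $(r,\psi)$ of arrays on the same set such that
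\[
\langle H(r),\psi\rangle=H(1)-H(0)\qquad\text{for every }H:\Cx\to\Cx .
\]
Given probes $(r_l,\psi_l)$, $1\le l\le L$, with pairwise coprime moduli, form the array $g=z+\sum w_lr_l$ on the product of their domains. Then $\langle F(g),\psi_1\otimes\dots\otimes\psi_L\rangle=\Delta_\w F(z)$, and therefore
\begin{equation}\label{tensor}
[g]_{p_1,q_1}\le|z|+\sum_l|w_l|[r_l]_{p_1,q_1},\qquad
|\Delta_\w F(z)|\le[F(g)]_{p_2,q_2}\prod_l[\psi_l]_{p_2',q_2'} .
\end{equation}

Fix a real odd function $R\in C^\infty(\T)$, where $\T=\R/\Z$, and nonnegative functions $\Psi_0,\Psi_1\in C^\infty(\T)$ of integral $1$, such that
\begin{equation}\label{RPsi}
R=0\ \text{ on }\operatorname{supp}\Psi_0,\qquad R=1\ \text{ on }\operatorname{supp}\Psi_1 .
\end{equation}

\begin{Lemma}\label{probes}
There is a constant $C_0$ for which the following probes exist, with modulus coprime to any given positive integer.
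\begin{enumerate}
\item[(a)] For each integer $D\ge1$, a probe with $D$ rows such that $[r]_{p,q}$ and $[\psi]_{p,q}$ are at most $C_0D^{1/q-1/p}$ for all $p,q$.
\item[(b)] For $q_2<2$ and each large $D$, a probe with one row such that $\|\widehat r\|_{\ell^1}\le C_0D$ and $\|\widehat\psi\|_{\ell^{q_2'}}\le C_0D^{-\kappa}$, where $\kappa=(1-2/q_2')/3>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\sigma:\T\to\T$ be smooth and let $m$ be a large prime. Let $r,u_0,u_1$ be the samples of $R\circ\sigma,\Psi_0\circ\sigma,\Psi_1\circ\sigma$ at the points $a/m$. If $u_0$ and $u_1$ have nonzero means, put $\psi=u_1/\widehat u_1(0)-u_0/\widehat u_0(0)$. By \eqref{RPsi}, $(r,\psi)$ is a probe, and $\widehat\psi(0)=0$. As $m\to\infty$, the discrete Fourier coefficients of the samples of a smooth function, indexed by $|k|<m/2$, converge in $\ell^1$ to its Fourier coefficients.

For (a) take $\sigma(y)=y$. Then $r$ and $\psi$ have mean zero, and the $\ell^1$ norms of $\widehat r$ and $\widehat\psi$ are bounded for large $m$. Take their spreads over $D$ distinct large primes, and use \eqref{spread}.

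For (b) take $\sigma(y)=D\cos2\pi y$. Then $\|\widehat{R\circ\sigma}\|_{\ell^1}\lesssim\|R\circ\sigma\|_{C^1}\lesssim D$. By van der Corput's lemma, the Fourier coefficients of $e^{2\pi ik\sigma}$ are $O(D^{-1/3})$, uniformly in the index and in $k\ne0$. Hence the functions
\[
v_l=\Psi_l\circ\sigma-1=\sum_{k\ne0}\widehat\Psi_l(k)e^{2\pi ik\sigma}\qquad(l=0,1)
\]
satisfy $\|\widehat v_l\|_{\ell^\infty}\lesssim D^{-1/3}$. Also $\|\widehat v_l\|_{\ell^2}\lesssim1$, so $\|\widehat v_l\|_{\ell^{q_2'}}\lesssim D^{-\kappa}$. For large $D$ and then large $m$ we have $\widehat u_l(0)\ge1/2$, and (b) follows.
\end{proof}

\begin{Lemma}\label{tests}
Let $z\in\Cx$, $\w\in\Cx^L$ and $D\in\mathbb N$. Let $z_1+z_2+z_3=0$, and put $\varrho=\max|z_l|$ and $\Sigma=F(z_1)+F(z_2)+F(z_3)$. There are arrays with the following properties, where $C_0$ depends only on the exponents:
\[
\begin{array}{llll}
\mathrm{(T1)}&&A=D^{1/p_1}|z|,&B=D^{1/p_2}|F(z)|;\\[3pt]
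\mathrm{(T2)}&&A\le C_0D^{1/q_1}|z|,&B\ge C_0^{-1}D^{1/q_2}|F(z)|;\\[3pt]
\mathrm{(T3)}&q_1>1:&A\le C_0D^{1/q_1}\varrho,&B\ge C_0^{-1}D^{1/p_2}|\Sigma|;\\[3pt]
\mathrm{(T4)}&&A\le D^{L/p_1}(|z|+C_0D|\w|),&B\ge(D^{1/q_2}/C_0)^L|\Delta_\w F(z)|;\\[3pt]
\mathrm{(T5)}&q_2<2:&A\le|z|+C_0D|\w|,&B\ge(D^\kappa/C_0)^L|\Delta_\w F(z)|;\\[3pt]
\mathrm{(T6)}&q_1>2:&A\text{ arbitrarily small},&B\ge C_0^{-1}D^{1/\nu}|\Sigma|.
\end{array}
\]
In \textup{(T5)}, $D$ is assumed to be large and the array has one row.
\end{Lemma}

\begin{proof}
For (T1) take the constant $z$ with $D$ rows. For (T2) take $zr$, with $(r,\psi)$ from Lemma \ref{probes}(a), and note that $[\psi]_{p_2',q_2'}\le C_0D^{1/p_2-1/q_2}$. For (T4) apply \eqref{tensor} to $L$ probes of type (a); the resulting array has $D^L$ rows. For (T5) use $L$ probes of type (b).

Let $m\equiv1\pmod3$ be prime. Divide $\Z_m\setminus\{0\}$ into three sets of equal size. Let $h$ equal $z_1,z_2,z_3$ on these sets, and put $h(0)=0$. Then $h$ has mean zero, and $F(h)$ has mean $\frac{m-1}{3m}\Sigma$.

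If the three sets are intervals, then $|\widehat h(k)|\lesssim\varrho/|k|$ for $0<|k|<m/2$. So $\|\widehat h\|_{\ell^{q_1}}\lesssim\varrho$ when $q_1>1$, and the spread of $D$ such functions gives (T3).

If the three sets are the cosets of the cubes, then $h=u\omega+v\bar\omega$, where $\omega$ is a cubic character and $|u|,|v|\le\varrho$. Gauss sums have absolute value $\sqrt m$, so $\|\widehat h\|_{\ell^{q_1}}\le2\varrho\,m^{1/q_1-1/2}$. This tends to $0$ as $m\to\infty$ when $q_1>2$. If $\nu=p_2$, we obtain (T6) from $D$ rows equal to $h$. If $\nu=q_2$, take $g=h\otimes r$ with a fixed probe of type (a), and pair $F(g)$ with $1\otimes\psi$.
\end{proof}

Two facts convert bounds for differences into regularity. The first is Whitney's inequality \cite{W}. If $F$ is bounded on a square $Q$ with sides parallel to the axes, there is a polynomial $P$ of degree less than $L$ in each variable such that
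\begin{equation}\label{whitney}
\sup_Q|F-P|\le C_L\sup\{|\Delta_w^LF(z)|:z,\ z+Lw\in Q\}.
\end{equation}
Whitney proved this for bounded functions on an interval. There one may take for $P$ the Lagrange interpolant at $L$ equally spaced points, and interpolating in each variable in turn gives \eqref{whitney}. In particular, a locally bounded function whose differences of order $L$ vanish is a polynomial. The second fact is the following.

\begin{Lemma}\label{analytic}
Let $F$ be bounded on $|z|\le c$. Suppose there is $C$ such that, for every $\eta>0$, some $b\in(0,c/4)$ satisfies
\[
|\Delta_\w F(z)|\le C\eta^L\qquad(L\ge1,\ \w\in\Cx^L,\ |\w|\le b,\ |z|\le c/2).
\]
Then $F$ is real analytic near $0$.
\end{Lemma}

\begin{proof}
The case $L=1$ shows that $F$ is continuous on $|z|\le c/2$. Fix $b$ corresponding to $\eta=1/8$, and a smooth probability density $\rho$ supported in the unit disc. Given $L$, put $SF(z)=\int F\big(z+\frac b{2L}w\big)\rho(w)\,dw$. On $|z|<c/4$ we have
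\[
F=\sum_{k=0}^{2L}\binom{2L}kS^{2L-k}(1-S)^kF .
\]
Let $G_L$ be the sum of the terms with $k<L$. Since $(S-1)^kF$ is an average of differences of order $k$ with $|\w|\le b$, we get $|F-G_L|\le C4^L8^{-L}=C2^{-L}$.

Each term of $G_L$ contains at least $L$ factors $S$. Placing one derivative on each of them gives $|\partial^\alpha G_L|\le(C_1L)^L$ for $|\alpha|=L$, with $C_1$ independent of $L$. Let $P_L$ be the Taylor polynomial of $G_L$ at $0$ of degree $L-1$. On the square $[-t,t]^2$,
\[
|G_L-P_L|\le(2tC_1L)^L/L!\le2^{-L},
\]
if $t>0$ is fixed and small. So $P_L\to F$ and $|P_{L+1}-P_L|\lesssim2^{-L}$ on this square. By Bernstein's bound for the growth of polynomials, applied in each variable, $|P_{L+1}-P_L|\lesssim(3/4)^L$ on a fixed neighbourhood of the square in $\Cx^2$. Hence $P_L$ converges there to a holomorphic extension of $F$.
\end{proof}

Suppose now that $F$ maps $X$ into $Y$. Proposition \ref{key} and (T1) with $D=1$ show that $F$ satisfies $(G)$, whatever the exponents; when $q_1=1$ we apply them to $F_0$ for each $z_0$. Note also that the Cauchy difference $F(z+w)-F(z)-F(w)$ is the difference of the sums $\Sigma$ for the triples $(z+w,-z-w,0)$ and $(z,w,-z-w)$.

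\begin{proof}[Proof of Theorem \ref{two}: necessity]
Let $(X,Y)$ be rigid. Suppose first that $q_1=1$. If $p_1=\infty>p_2$, then testing on constants gives $F=0$. Otherwise either $q_2<2$, or $p_1=\infty$ and $q_2<\infty$. Fix $z_0$, and apply \eqref{K1} for $F_0$ to (T5) in the first case and to (T4) in the second. With $\kappa=1/q_2$ in the second case, we get for all large $D$
\[
|\Delta_\w F_0(z)|\le C(C_0D^{-\kappa})^L\qquad\text{if }|z|+C_0D|\w|\le c .
\]
By Lemma \ref{analytic}, $F$ is real analytic near $z_0$.

Now let $q_1>1$, so that $\delta<\infty$. We show that $F$ is a polynomial.

If $q_2<2$, choose $L>\delta/\kappa$. Apply \eqref{K2} to (T5) and let $D\to\infty$. This gives $\Delta_\w F=0$ for all $\w\in\Cx^L$.

If $q_1>2$, then \eqref{K1} and (T6) give $|\Sigma|\lesssim D^{-1/\nu}$ for all $D$. Since $\nu<\infty$, the function $F$ is additive. Being locally bounded, it is real linear.

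If $q_1\le2\le q_2$, then $\delta\ge1$, and rigidity means that $1/\nu>\delta/\mu$. Since $1/q_2\le\delta/q_1$, one of the following holds. In each case we apply \eqref{K2} and let $D\to\infty$.
\begin{itemize}
\item $1/p_2>\delta/p_1$. Then (T1) gives $F=0$.
\item $1/p_2>\delta/q_1$. Then (T3) gives $\Sigma=0$, so $F$ is real linear.
\item $1/q_2>\delta/p_1$. Choose $L$ with $L/q_2>\delta(1+L/p_1)$. Then (T4) gives $\Delta_\w F=0$ for all $\w\in\Cx^L$.
\end{itemize}

It remains to check the degrees. The second condition in \eqref{adm} is automatic if $q_1=1$, and follows from $(G)$ otherwise. Let $F\ne0$, and let $d$ be the lowest degree in its Taylor series. By (T1) and \eqref{K1},
\[
D^{-d/p_1}\lesssim\sup_{|z|\le cD^{-1/p_1}}|F(z)|\lesssim D^{-1/p_2}\qquad(D\ge1).
\]
So the first condition in \eqref{adm} holds for $d$, and hence for all higher degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}: necessity]
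In case (2), (T6) and \eqref{K1} show that the Cauchy difference of $F$ is bounded on $\Cx^2$. Following Hyers \cite{H}, put $P(z)=\lim2^{-k}F(2^kz)$. The limit exists, $P$ is additive, and $F-P$ is bounded. Then $P$ is locally bounded, hence real linear.

In case (1) we already have $(G)$, and there is nothing more to prove if $\gamma=0$. Otherwise $p_1<\infty$, and $\gamma$ is the largest of $p_1/p_2$, $q_1/q_2$, $q_1/p_2$ and $p_1/q_2$. Below we apply \eqref{K1} with the largest $D$ for which the bound on $A$ is at most $c$. From (T1) and (T2) we get
\begin{equation}\label{size}
F(z)=O(|z|^{p_1/p_2}),\qquad F(z)=O(|z|^{q_1/q_2})\qquad(z\to0).
\end{equation}
If $\gamma$ is one of these two exponents, then $(O_\gamma)$ holds with $P=0$. Assume that it is not.

Suppose $\gamma=q_1/p_2$. Then $q_1>p_1\ge1$, and (T3) gives, for small $z$ and $w$,
\[
|F(z+w)-F(z)-F(w)|\lesssim(|z|+|w|)^\gamma .
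\]
If $\gamma>1$, then $P(z)=\lim2^kF(2^{-k}z)$ exists, is additive, and satisfies $F=P+O(|z|^\gamma)$. It is bounded near $0$, hence real linear. If $\gamma\le1$, let $0<\beta\le\gamma$ and $\beta<1$. Iterating $|F(z)|\le\frac12|F(2z)|+C|z|^\beta$ gives $F=O(|z|^\beta)$.

Suppose $\gamma=p_1/q_2$, and let $\beta\in(0,\gamma)$ be a noninteger. Choose $L$ with $L/q_2\ge\beta(1+L/p_1)$. For small $t$, (T4) with $D\asymp t^{-1/(1+L/p_1)}$ gives $|\Delta^L_wF(z)|\lesssim t^\beta$ when $|z|,|w|\le t$. By \eqref{whitney}, for large $k$ there are polynomials $P_k$ of bounded degree with $|F-P_k|\lesssim2^{-k\beta}$ on $[-2^{-k},2^{-k}]^2$. The coefficients of degree $d$ of $P_{k+1}-P_k$ are then $O(2^{k(d-\beta)})$. So the coefficients of $P_k$ of degree $d>\beta$ are $O(2^{k(d-\beta)})$, and those of degree $d<\beta$ converge with an error of this order. Their limits define a polynomial $P$ with $F=P+O(|z|^\beta)$.

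In both cases, the degrees occurring in $P$ are smaller than the exponent of the remainder. They are therefore at most $\delta$, and by \eqref{size} they are at least $p_1/p_2$. Thus they are admissible.
\end{proof}

\subsection{Sufficient conditions}
By \eqref{prod}, a polynomial whose terms have admissible degree maps $X$ into $Y$. For analytic functions we adapt a classical proof of the Wiener--L\'evy theorem; compare \cite[Chapter VI]{Z}. For a multi-index $\alpha$ write $z^\alpha=(\operatorname{Re}z)^{\alpha_1}(\operatorname{Im}z)^{\alpha_2}$.

\begin{Lemma}\label{WL}
Every real analytic function $G$ on $\R^2$ operates on $M^{\infty,1}$.
\end{Lemma}

\begin{proof}
Let $f\in M^{\infty,1}$. There is $t>0$ with $|\partial^\alpha G|\lesssim\alpha!\,t^{-|\alpha|}$ on the disc of radius $\|f\|_\infty+1$. Choose $g$ with bounded derivatives of all orders, so close to $f$ in $M^{\infty,1}$ that $\|f-g\|_\infty\le\min(1,t/2)$ and $\|(f-g)^\alpha\|_{M^{\infty,1}}\lesssim(t/2)^{|\alpha|}$. By the chain rule, $\|(\partial^\alpha G)(g)\|_{C^K}\le C_g(1+|\alpha|)^K\alpha!\,t^{-|\alpha|}$. By \eqref{mult}, the pointwise expansion
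\[
G(f)=\sum_\alpha\frac{(\partial^\alpha G)(g)}{\alpha!}(f-g)^\alpha
\]
converges absolutely in $M^{\infty,1}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{two} and \ref{three}: sufficiency]
For rigid pairs only $q_1=1$ remains. Let $d$ be the lowest degree in the Taylor series of $F\ne0$. Taylor's formula with integral remainder gives $F(z)=\sum_{|\alpha|=d}z^\alpha G_\alpha(z)$, with $G_\alpha$ real analytic on $\R^2$. For $f\in X$ we have $f^\alpha\in M^{p_2,1}$, since $d/p_1\ge1/p_2$, and $G_\alpha(f)\in M^{\infty,1}$ by Lemma \ref{WL}. By \eqref{tame}, $F(f)\in M^{p_2,1}\subset Y$.

Part (2) of Theorem \ref{three} follows from $X+L^\infty\subset M^{\infty,\infty}$. In part (1) we have $q_1\le2\le q_2$, $\mu\ge q_1$ and $\nu\le q_2$. So \eqref{semi} and the inequalities of Minkowski and Hausdorff--Young give
\begin{equation}\label{HY}
\big\|(\|f\|_{L^{q_1'}(Q_j)})_j\big\|_{\ell^\mu}\lesssim\|f\|_X,\qquad
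\|u\|_Y\lesssim\big\|(\|u\|_{L^{q_2'}(Q_j)})_j\big\|_{\ell^\nu}.
\end{equation}
Let $H=F-P$, $f\in X$ and $a_j=\|f\|_{L^{q_1'}(Q_j)}$. If $q_1>1$, then $|H(z)|\lesssim|z|^\gamma+|z|^\delta$ on $\Cx$. Since $\gamma q_2'\le\delta q_2'=q_1'$, H\"older's inequality gives
\[
\|H(f)\|_{L^{q_2'}(Q_j)}\lesssim a_j^\gamma+a_j^\delta\le C_f\,a_j^\gamma .
\]
If $q_1=1$, the final bound holds because $f$ is bounded. As $(a_j^\gamma)\in\ell^\nu$, we get $H(f)\in Y$, and so $F(f)\in Y$. The second half of Theorem \ref{two} is a special case of what we have just proved.
\end{proof}

\begin{Remark}\label{log}
Condition $(O_\gamma)$ is not always necessary. For $X=M^{4,1}$ and $Y=M^{4,2}$ we have $\gamma=2$, and $F(z)=z^2\log|z|$ maps $X$ into $Y$.
\end{Remark}

\begin{proof}
Let $f\in X$, $a_j=\|f\|_{L^\infty(Q_j)}$ and $u_j=\chi_jf^2$. Summing over the $j$ with $a_j>0$, we have
\[
F(f)=\sum_ju_j\log(|f|/a_j)+\sum_ju_j\log a_j .
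\]
The first sum is bounded by $\sum\chi_ja_j^2$. Since $(a_j)\in\ell^4$, it lies in $L^2\subset Y$. For the second, $|\widehat u_j|\lesssim a_j^2$ gives $|\widehat u_j\log a_j|\le C_f|\widehat u_j|^{1/2}$. By \eqref{semi}, its norm in $Y$ is at most $C_f\|f^2\|_{M^{2,1}}^{1/2}$, which is finite by \eqref{prod}.
\end{proof}

\section{Functions operating on $M^{p,q}_s$}

For $s>0$, the mapping property implies a Lipschitz inequality in the unweighted finite model.

\begin{Proposition}\label{lip}
Let $q>1$ and $0<s\le n/q'$. Let $F$ operate on $X=M^{p,q}_s$, with $F(0)=0$. Then $F$ is locally bounded, and there is $C$ such that
\[
[F(g+h)-F(g-h)]_{p,q}\le C[h]_{p,q}
\]
for all arrays $g,h$ on a common domain.
\end{Proposition}

\begin{proof}
Let $\varepsilon$ be given by Lemma \ref{ub}(1). The function $b_k(x)=k^{-1}\sum_{l=k+1}^{2k}\Theta(2^lx)$ equals $1$ near $0$ and is supported in $2^{-k}Q_0$. The decay of $\widehat\Theta$ gives
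\[
|\widehat b_k(\xi)|\lesssim k^{-1}\langle\xi\rangle^{-n}(1+4^{-k}|\xi|)^{-1}.
\]
Hence $\|b_k\|_X\lesssim\|\langle\xi\rangle^{n/q'}\widehat b_k\|_{L^q}\lesssim k^{-1/q'}\to0$. For $z$ in a bounded set, one value of $k$ gives $\|zb_k\|_X\le\varepsilon$. Testing $F(zb_k)$ against a fixed function supported where $b_k=1$ shows that $F$ is locally bounded.

Fix arrays $g,h,\psi$ with $h,\psi\ne0$. Choose $k$ so large that the terms of
\[
G=\sum_{j\in I}\sum_{|a|<2N}g_j(a)\,b_k(\cdot-x_{j,a})
\]
have disjoint supports and $\|G\|_X\le\varepsilon/2$. Then fix $\lambda$ so large that $G=g_j(a)$ on the support of $\Theta(\Lambda(\cdot-x_{j,a}))$, for all $j$ and $a$.

For $v\in C_c^\infty$ and $\sigma\in\R$, the rapid decay of $V_\varphi v$ and Peetre's inequality give
\[
|T|^{-\sigma}\|e^{2\pi iTx_1}v\|_{M^{p,q}_\sigma}\to\|v\|_{M^{p,q}}\qquad(T\to\pm\infty).
\]
The functions $R$ and $\Psi=\Psi_1-\Psi_0$ of \eqref{RPsi} are smooth and have mean zero. Expand them in Fourier series and use Lemma \ref{transfer}. For all sufficiently large real $T$ we obtain
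\begin{align*}
\|R(Tx_1)E_\lambda h\|_X&\le C_1T^s\lambda^{-n/q'}J^{1/p}[h]_{p,q},\\
\|\Psi(Tx_1)E^0_\lambda\psi\|_{M^{p',q'}_{-s}}&\le C_1T^{-s}\lambda^{-n/q}J^{1/p'}[\psi]_{p',q'},
\end{align*}
where $C_1$ is independent of the arrays and of $\lambda$. Define $\tau=\tau(T)$ so that $\tau$ times the first right-hand side is $\varepsilon/2$. Since $s>0$, $\tau$ takes all small positive values as $T\to\infty$. Put
\[
f=G+\tau R(Tx_1)E_\lambda h,\qquad u=\Psi(Tx_1)E_\lambda^0\psi .
\]
Then $\|f\|_X\le\varepsilon$, so Lemma \ref{ub} and \eqref{dual} give
\[
\Big|\int F(f)u\Big|\le C_2\,\tau\lambda^{-n}J\,[h]_{p,q}[\psi]_{p',q'},
\]
with $C_2$ independent of the arrays and of $\lambda$. On the other hand, by \eqref{RPsi},
\[
F(f)u=\Psi_1(Tx_1)E^0_\lambda\big(F(g+\tau h)\psi\big)-\Psi_0(Tx_1)E^0_\lambda\big(F(g)\psi\big).
\]
As $F$ is locally bounded, the two functions $E^0_\lambda(\cdots)$ stay in a bounded subset of a fixed finite dimensional subspace of $C_c^\infty$. Replacing $\Psi_0$ and $\Psi_1$ by their mean $1$ therefore changes the integral by $O(T^{-2s})=o(\tau)$. By \eqref{pair},
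\[
\limsup_{\tau\downarrow0}\tau^{-1}|\langle F(g+\tau h)-F(g),\psi\rangle|\le C_2[h]_{p,q}[\psi]_{p',q'} .
\]
Apply this with $g+th$ and $\pm h$ in place of $g$ and $h$. The function $t\mapsto\langle F(g+th),\psi\rangle$ has pointwise Lipschitz constant at most $C_2[h]_{p,q}[\psi]_{p',q'}$ at every $t\in\R$, so it is Lipschitz with this constant. Compare $t=1$ with $t=-1$, and take the supremum over $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
For $s=0$, the pair $(X,X)$ is flexible only when $(p,q)$ is $(2,2)$ or $(\infty,\infty)$. So (1), (3) and the case $s=0$ of (2) follow from Theorems \ref{two} and \ref{three}.

Consider (2) with $s>0$. Sufficiency is clear. Let $F$ operate, with $F(0)=0$. Suppose that, for some $w$, the function $z\mapsto F(z+w)-F(z-w)$ takes different values $v_1,v_2$ at two points $z_1,z_2$. Let $h$ be an array with values in $\{0,\pm1\}$, let $S$ be a subset of its domain, and let $g=z_1$ on $S$ and $g=z_2$ elsewhere. Then
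\[
F(g+wh)-F(g-wh)=v_2h+(v_1-v_2)1_Sh .
\]
By Proposition \ref{lip}, $[1_Sh]_{p,q}\le C'[h]_{p,q}$ for all such $h$ and $S$. Apply this with the sets $\{h=\pm1\}$, first to the constant array $1$ and then to $h$. We get $[h]_{p,q}\le2C'$ and
\[
\langle h^2,1\rangle\le[h^2]_{p,q}\le2C'[h]_{p,q}.
\]
Thus $[h]_{p,q}\asymp1$ whenever $h$ is nonzero on at least half of its domain.

The Legendre symbol modulo an odd prime $m$ has norm $(m-1)^{1/q}m^{-1/2}$, which forces $q=2$. By \eqref{spread}, the spread of $J$ Legendre symbols then has norm $\asymp J^{1/2-1/p}$, which forces $p=2$. This case is excluded. Hence $F(z+w)-F(z-w)$ does not depend on $z$, and equals $F(2w)$. So $F$ is additive and locally bounded, and therefore real linear.

For (4) we use the squaring argument familiar from the theory of differential subalgebras; compare \cite{KiS}. Let $\sigma=s-n/q'>0$ and $Z=M^{\infty,q}_s$. By H\"older's inequality $M^{p,q}_s\subset M^{p,1}$. So, by \eqref{tame}, $Z$ is a unital Banach algebra and $XZ\subset X\subset Z$. Splitting the frequency integral at $|\xi|=T\ge1$ gives
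\[
\|u\|_{M^{\infty,1}}\lesssim T^n\|u\|_\infty+T^{-\sigma}\|u\|_Z .
\]
If $|u|=1$, we optimize in $T$ and use \eqref{tame} to get $\|u^2\|_Z\lesssim\|u\|_Z^{1+\vartheta}$, where $\vartheta=n/(n+\sigma)<1$. For $f\in X$ it follows that $\|e^{i2^k\operatorname{Re}f}\|_Z\le\exp\big(C_f(1+\vartheta)^k\big)$. Therefore
\[
F(z)=z\sum_{k\ge1}e^{-2^k/k}\,e^{i2^k\operatorname{Re}z}
\]
operates on $X$. It is not real analytic, because the Fourier coefficients of the periodic factor do not decay exponentially.
\end{proof}

\section{Application to power type nonlinearities}

Ruzhansky, Sugimoto and Wang \cite{RSW} asked whether $\||u|^\alpha u\|_{M^{p,1}}\lesssim\|u\|_{M^{p,1}}^{\alpha+1}$ for $\alpha\notin2\mathbb N$, and the negative answer was given in \cite{BR}. We can now answer the same question for every pair of unweighted modulation spaces.

\begin{Corollary}
Let $\alpha\in(0,\infty)\setminus2\mathbb N$. The function $F(z)=|z|^\alpha z$ maps $M^{p_1,q_1}$ into $M^{p_2,q_2}$ if and only if
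\[
q_1\le2\le q_2,\qquad\max(p_1,q_1)\le(\alpha+1)\min(p_2,q_2),\qquad(\alpha+1)q_2'\le q_1' .
\]
In that case $\||u|^\alpha u\|_{M^{p_2,q_2}}\lesssim\|u\|_{M^{p_1,q_1}}^{\alpha+1}$. In particular, $F$ maps $M^{p,1}$ into $M^{p,q}$ exactly when $q\ge\max\big(2,p/(\alpha+1)\big)$.
\end{Corollary}

\begin{proof}
Under these conditions the estimate follows from \eqref{HY} and H\"older's inequality. Conversely, suppose that $F$ has the mapping property. Since $F$ is not real analytic at $0$, the pair is flexible. Theorem \ref{three}(2) excludes $q_1>2$, and $(G)$ gives $\alpha+1\le\delta$. If $\gamma>\alpha+1$, then $(O_\beta)$ holds for some $\beta>\alpha+1$. By homogeneity $F(z)=\lim_{t\downarrow0}t^{-\alpha-1}P(tz)$ would then be a polynomial, which it is not.
\end{proof}

\medskip\noindent
{\bf Some open questions.}

1. For flexible pairs with $\gamma=p_1/q_2$ or $\gamma=q_1/p_2=1$, we have in general found only the sharp exponent at the origin. What is the exact condition? By Remark \ref{log}, it can involve logarithms.

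2. For $s>n/q'$ we have shown only that analyticity is not necessary. Is there an explicit description of all functions operating on $M^{p,q}_s$ in this range?

\end{document}
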